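# The APN Functions of Bounded Complexity in Large Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of a prime $p$. We study the functions on $\mathbb F_q$ whose graphs are defined by a formula of bounded length. They include everything built from boundedly many field operations, roots and power residue symbols of bounded order. We prove that, for large $p$, every APN function of this kind agrees, up to equivalence and boundedly many values, with a member of one of six known classes. In particular, the only APN permutations of this kind are the cube, the cube root and the inverse, and there are none when $q\equiv1\pmod 3$. The main tool is a monodromy theorem for the difference map of an arbitrary irreducible plane curve.

**Index Terms.** APN functions, APN permutations, arithmetization-oriented primitives, differential uniformity, monodromy groups, Ness–Helleseth functions.

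## I. Introduction

Let $p$ be an odd prime, $q$ a power of $p$, and $\eta$ the quadratic character of $\mathbb F_q$. Nyberg's differential uniformity [1] of a function $f$ on $\mathbb F_q$ is
$$\delta_f=\max_{a\ne0,\ b}\#\{x\in\mathbb F_q:\ f(x+a)-f(x)=b\}.$$
We call $f$ almost perfect nonlinear (APN) if $\delta_f\le2$. We call $f$ and $g$ EA-equivalent if $f(x)=c_1g(c_2x+c_3)+c_4x+c_5$ with $c_1c_2\ne0$.

Zero-knowledge proof systems need permutations of large prime fields for which $y=f(x)$ can be checked by a few equations of low degree. Budaghyan and Pal [2] searched for such arithmetization-oriented APN permutations. The cube, the cube root and the inverse are examples when $q\equiv2\pmod3$. When $q\equiv3\pmod4$, further APN functions are given by a power function of Helleseth, Rong and Sandberg [3], and by the binomials of Ness and Helleseth [4] as extended by Zeng et al. [5]. These are not permutations.

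Other candidates have been examined one family at a time. Budaghyan and Pal conjectured that $x^2(1+u\eta(x))$ is APN infinitely often. Mesnager and Wu [6] refuted this for $q\equiv3\pmod4$ by computing the differential uniformity. Bartoli and Stănică [7] treated all odd $q$, and part of the analogous cubic family. Related binomials and cyclotomic mappings are studied in [8], [9]. In this paper, we treat all such constructions at once.

**Definition 1.** A function on $\mathbb F_q$ has *complexity at most $d$* if its graph is defined by a first-order formula of length at most $d$ in the language of rings, with arbitrary parameters from $\mathbb F_q$.

Any constraint system of bounded size and degree gives such a formula, even with auxiliary variables. Rational functions of bounded degree and generalized cyclotomic mappings of bounded index and degree have bounded complexity. So do their inverses and their compositions of bounded length.

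We prove (Theorem 4) that if $p$ is large in terms of $d$, then every APN function of complexity at most $d$ is EA-equivalent, outside boundedly many points, to a function in Table I. Every row of the table is known to contain APN functions.

**Table I**

| | Function | Condition |
|---|---|---|
| (a) | $x^2$ | none |
| (b) | $x^3$ | none |
| (c) | $x^{(2q-1)/3}$ | $q\equiv2\pmod3$ |
| (d) | $x^{q-2}$ | $q\equiv2\pmod3$ |
| (e) | $x^{(q+1)^2/8}$ | $q\equiv3\pmod4$ |
| (f) | $x^{q-2}(u+\eta(x))$ | $q\equiv3\pmod4$, $\eta(u^2-1)=-1$ |

Monodromy groups were applied to differential uniformity by Voloch [10] and by Aubry, Herbaut and Voloch [11]. The use of additive relations among critical values goes back to Katz [12]. Forey, Fresán and Kowalski [13] relate additive quadruples on curves to monodromy. Our Theorem 1 needs no genericity or smoothness assumption.

Section II sets up the tools, and Section III proves the monodromy theorem. Section IV lists the possible components of the graph of an APN function. Sections V and VI determine how they can be combined. Section VII completes the classification, and Section VIII concludes.

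## II. Preliminaries

### A. Differences of plane curves

Let $K$ be a field of characteristic $0$. A *curve* is a geometrically irreducible affine plane curve other than a line. Products and covers of curves are formed from their normalizations. Let $v=(a,b)$ be a pair of indeterminates, $\mathbb U=\overline{K(a,b)}$ and $G=\mathrm{Gal}(\mathbb U/\bar K(a,b))$. Finite $G$-sets are covers of the plane, and their *branch curves* may include lines. The affine plane is simply connected, so a transitive $G$-set without branch curves is a point.

A *solution* for two curves $C,C'$ is a point $(P,Q)\in(C\times C')(\mathbb U)$ with $P-Q=v$. Let $n(C,C')$ be the number of solutions. If $C'=e-C$, they come in *mirror pairs* $(P,Q)$, $(e-Q,e-P)$, and $\Omega$ denotes the set of these pairs. Otherwise $\Omega$ is the set of solutions. Put $k(C,C')=\#\Omega$, and write $n(C)$, $k(C)$ when $C'=C$. We call $C$ *symmetric* if it is a translate of $-C$.

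Given connected branched covers $\tilde C\to C$ and $\tilde C'\to C'$, let $\tilde\Omega$ be the set of points of $\tilde C\times\tilde C'$ above the solutions. It is a transitive $G$-set.

**Lemma 1.** Given finitely many curves, there is a smooth projective surface $V\supset\mathbb A^2$ to which translations extend and on which the closures of the curves contain no fixed point. On $V$ we have $n(C,C')=\bar C\cdot\bar C'$. In particular, $n(C,C')^2\ge n(C)n(C')$.

*Proof.* Start from $\mathbb P^2$ and repeatedly blow up fixed points on the curves. Self-intersections decrease, and they stay nonnegative because the curves move, so the process stops. A generic translate of $\bar C'$ then misses $\bar C$ on the boundary. The inequality is the Hodge index theorem. ∎

Let $s$ be an indeterminate. A point $(x,y)$ of $C$ with tangent slope $s$ has *support function* $h=y-sx\in\overline{K(s)}$. Since $dh/ds=-x$, the function $h$ determines the point, denoted $P_h$, and hence the curve. The support functions of $C$ form a Galois orbit $H(C)$ over $\bar K(s)$, and none of them is linear in $s$. Translating $C$ adds a linear function to them, and $H(\lambda C)=\lambda H(C)$.

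A *fold* of $(C,C')$ is a curve with a support function $h-h'$, where $h\in H(C)$ and $h'\in H(C')$.

**Lemma 2.** Let $B$ be a curve and $g\in H(B)$. When $v$ specializes to the generic point of $B$, all solutions stay finite, and they are of three kinds.

1. One of $P,Q$ specializes to a constant point, so that $B=P_0-C'$ or $B=C-Q_0$. Each branch of multiplicity $e$ at that point gives $e$ solutions, which inertia permutes cyclically.
2. For each representation $g=h-h'$, two solutions specialize to $(P_h,P_{h'})$, and inertia exchanges them.
3. Inertia fixes the remaining solutions and all points of $\tilde\Omega$ above them.

Moreover, the difference map is unramified along every divisor that it maps onto a line.

*Proof.* If $P$ and $Q$ go to infinity, they do so in the same direction, which we make horizontal. Their branches are $y=\phi(x)$ and $y=\psi(x)$ with Puiseux series of order $o(x)$. Then $b=\phi(x)-\psi(x)+o(1)$ specializes to a constant, and $B$ is a line, a contradiction.

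In case 1 the moving curve is transversal to the fixed branch. A divisor on which $P$ and $Q$ both move is ramified exactly when their tangents are parallel. Its image is then a point or a fold. In the latter case the contact has order two, because $h-h'$ has nonzero second derivative. ∎

Write $\bar h$ for the mean of the conjugates of $h$, and $h^\circ=h-\bar h$. In $\mathbb R\otimes_{\mathbb Q}\overline{K(s)}$, the vectors $h^\circ$ form an orbit of a finite linear group and have sum zero. They are therefore the distinct vertices of a polytope $\Pi(C)$ with $0$ in its relative interior.

Suppose that a linear functional $\lambda$ is nonconstant on $\Pi(C)$ and on $\Pi(C')$, is maximal at $h^\circ$, and is minimal at $h'^\circ$. We call the fold of $h-h'$ *extreme*. Comparing values of $\lambda$ shows that it is not a translate of $C$ or $-C'$. It also shows that every representation of $h-h'$ comes from the same maximal and minimal faces.

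A fold is *plain* if it has no solution of kind 1 and its inertia acts on $\Omega$ as a transposition.

**Lemma 3.** The pair $(C,C')$ has a plain fold in each of the following cases. In the first two, it can be taken extreme.

1. $\#H(C),\#H(C')\ge2$, and $C'$ is not a translate of $-C$.
2. $C$ is symmetric, $\#H(C)\ge4$, and $C'$ is a translate of $C$.
3. $C'$ is a parabola, and $C$ is not a translate of $\pm C'$.

*Proof.* In case 1, take $\lambda$ generic. In case 2, center the curves at $0$ and take an edge $hh'$ of $\Pi(C)$. The only representations of $h+h'$ are $h-(-h')$ and its mirror image. In case 3, $H(C')$ consists of one rational function $h'$. Thus $h-h'$ has one representation, and modulo linear functions it lies neither in $H(C)$ (compare means) nor in $H(-C')$. ∎

### B. Definable functions

From now on, $K$ is an ultraproduct of finite fields and has characteristic $0$. Let $S\subset K^2$ be the graph of a definable function $f$ such that every nonzero vector is a difference of two points of $S$ in at most two ways. Until Section VII we ignore finitely many points of $S$.

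We use two standard facts [14], [15].

- Every geometrically irreducible $K$-variety has a Zariski dense set of $K$-points.
- Up to a finite set, $S$ is a disjoint union of infinite sets $S_i\subset C_i(K)$, with distinct geometrically irreducible $C_i$. Membership of a point in $S_i$ depends only on its Frobenius class in a finite Galois extension of $K(C_i)$.

We call the $C_i$ the *components*, and the Frobenius class the *label* of the point. Let $\tilde C_i\to C_i$ be the corresponding cover over $\bar K$, with group $A_i$. Labels lie in a coset of $A_i$. Those defining $S_i$ occupy a proportion $\alpha_i>0$ of it, and $\sum\alpha_i=1$ by the Chebotarev theorem. No component is a line, since a subset of positive density of a line repeats differences unboundedly often.

Let $\Phi\subset\mathrm{Gal}(\mathbb U/K(a,b))$ be the coset of $G$ that induces Frobenius on $\bar K$. A nonconstant point of $C_i$ fixed by $\sigma\in\Phi$ has a label, and we call the point *good* if this label is one of those defining $S_i$. A solution of *type $ij$* is a solution for $(C_i,C_j)$, and it is good if both of its points are. We write $n_{ij}$, $k_{ij}$, $\Omega_{ij}$, $\tilde\Omega_{ij}$ accordingly. The branch curves of a type are those of $\tilde\Omega_{ij}$.

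Each label determines a $K$-form of $\tilde C_i$, and a point has that label exactly when it has a fixed lift to this form. Choosing good labels thus makes $\Phi$ act on $\tilde\Omega_{ij}$, with fixed points giving good solutions. If $\sigma$ preserves an orbit of a subgroup $N\subset G$, then some element of $N\sigma$ fixes a point of that orbit.

**Lemma 4.** No element of $\Phi$ has three good solutions.

*Proof.* The fixed lifts of three good solutions would generate a regular extension of $K$. Specializing at a general $K$-point would write a nonzero vector as a difference in three ways. ∎

All our contradictions come from Lemma 4. Normal closures are always taken in $\mathrm{Gal}(\mathbb U/K(a,b))$.

**Lemma 5.** Suppose that $G$ induces at least $\mathrm{Alt}(k)$ on $\Omega_{ij}$, where $k=k_{ij}$. Let $\tau\in G$ permute $r$ elements of $\Omega_{ij}$ cyclically and fix all points of $\tilde\Omega_{ij}$ above the others. Assume $r=2$ and $k\ge3$, or $r=3$ and $k\ge5$. Let $N$ be the normal closure of $\tau$. If $\sigma$ has a good solution of type $ij$, then some element of $N\sigma$ has at least $k-r+1$.

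*Proof.* Call two points of $\tilde\Omega_{ij}$ in different fibers *linked* if a conjugate of $\tau^{\pm1}$ maps one to the other. Every point is linked to some point of every other fiber. If $r=3$, the third fiber moved by a link can be chosen freely, by conjugating with a conjugate of $\tau$ that avoids the first two fibers.

If $\omega_1,\omega_2,\omega_3$ is a chain of links in three different fibers, then $\omega_1$ and $\omega_3$ are linked: conjugate the first link by the second. Now consider a chain $\omega_1,\dots,\omega_4$ that alternates between two fibers. A point in a third fiber linked to $\omega_2$ is linked to $\omega_1$ and $\omega_3$, and hence to $\omega_4$. So all chains can be shortened, and any two points of an $N$-orbit in different fibers are linked.

Suppose that $\sigma$ fixes points of one orbit in $t\le k-r$ fibers. Take $\omega$ in this orbit and in another fiber. One or two links supported on the remaining $k-t$ fibers map $\sigma\omega$ to $\omega$. This increases $t$ by one. ∎

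Fix a multiple $\nu$ of the orders of the $A_i$, and put $\mathcal K=K^*/K^{*\nu}$, a finite cyclic group. Each $u\in\mathbb U^*$ fixed by $\sigma$ has a class $[u]\in\mathcal K$ modulo $\nu$-th powers of the fixed field of $\sigma$.

Let $P_1,\dots,P_t$ be the points of some solutions fixed by $\sigma$, viewed as maps from a surface. Assume that $P_1$ lies on a rational component with parameter $u$ and group $A$. Assume also that the stabilizer of these solutions in $G$ maps onto $A$, as it does when the generic fiber of $P_1$ is irreducible. The elements of the stabilizer that fix the lifts of $P_2,\dots,P_t$ induce a normal subgroup $A'$ of $A$. We can multiply the label of $P_1$ by any element of $A'$ without changing the other labels. Call a value $c$ *private* if the fiber $u=c$ has a reduced component on which $P_2,\dots,P_t$ are nonconstant.

**Lemma 6.** The cover with group $A/A'$ is unramified at the private values. The point $P_1$ can be made good, without changing the other labels, in each of the following cases.

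1. All finite values are private.
2. That cover is abelian and unramified outside $R\cup\{\infty\}$, where $R\subset K$ is finite, and the classes $([u-r])_{r\in R}$ are those of infinitely many points of $S$ on the component.

*Proof.* Inertia along a reduced component as above gives the inertia at $c$ and acts trivially on the other lifts. In case 1 it follows that $A'=A$. In case 2 the cover lies in the Kummer extension generated by the $(u-r)^{1/\nu}$, where the classes $[u-r]$ determine Frobenius up to conjugacy. So the label of $P_1$ is congruent to a good one modulo $A'$. ∎

## III. The Monodromy of the Difference Map of a Plane Curve

In this section $C$ is any curve, centered at $0$ if it is symmetric, and $X=C\times C$. Fix a $G$-invariant partition of the $n=n(C)$ solutions into blocks of size $m$. If $C$ is symmetric, we require the blocks to be unions of mirror pairs and put $r=m-2$. Otherwise put $r=m-1$. The partition factors the difference map as
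$$X\xrightarrow{\ \varphi\ }Y\xrightarrow{\ \pi\ }\mathbb A^2,$$
with $Y$ normal and $\pi$ finite of degree $n/m$.

Let $Z$ be the closure of the set of $(P,Q,P',Q')$ for which $(P,Q)$ and $(P',Q')$ lie in one block and are neither equal nor mirror images. It lies in the variety $P-Q=P'-Q'$.

**Lemma 7.** Each component of $Z$ dominates $X$ through $(P,Q')$ and is invariant under the exchange $Q\leftrightarrow P'$.

*Proof.* Put $w=P+Q'=Q+P'$. If $w$ is not generic, then $Q'$ is algebraic over $\bar K(P)$ and $P'$ is algebraic over $\bar K(Q)$. Then $w$ is constant, which is the mirror case.

Hence $\{P,Q'\}$ and $\{Q,P'\}$ are two different unordered pairs with the same generic sum. Since $h^\circ$ is a vertex, $2h$ is a sum of two support functions in only one way, and $2C$ is not a translate of $C$. So the inertia of the sum map along $2C$ reverses one pair and fixes all others. By transitivity, any one pair can be reversed in this way. ∎

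Let $E$ be the fiber of $Z$ over a generic point $P$. By Lemma 7, both $Q$ and $P'$ have degree $r$ on $E$. Counting poles in $Q'=Q+P'-P$ shows that $Q'$ has degree at most $2r$.

As $v=t(1,s)$ tends to $0$, exactly one solution $\omega_h$ tends to $(P_h,P_h)$ for each $h\in H(C)$. We call these solutions *short*.

**Lemma 8.** If $r>0$, then all short solutions lie in one block, and any two solutions exchanged as in case 2 of Lemma 2 lie in one block.

*Proof.* For $h\ne h'$, the variety $P-Q=P'-Q'$ has two branches at $(P_h,P_{h'},P_h,P_{h'})$. One is the diagonal, and the other relates the two solutions merging at $(P_h,P_{h'})$. The exchange $Q\leftrightarrow P'$ maps the latter to the branch containing $(\omega_h,\omega_{h'})$. By Lemma 7, the two merging solutions share a block if and only if $\omega_h$ and $\omega_{h'}$ do. Denote this equivalence relation by $h\approx h'$.

A transposition cannot move a block. So the maximum and minimum vertices of a generic functional are equivalent, which settles the case $\#H(C)\le2$.

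Otherwise, let $h_1h_2$ be an edge of $\Pi(C)$, and take a generic functional maximal on it. If its minimum is a single vertex $h_3$, perturbing the functional gives $h_1\approx h_3\approx h_2$. If not, the minimum is a parallel edge $h_3h_4$, and we may number it so that perturbation gives $h_1\approx h_3$ and $h_2\approx h_4$. The only possible second representation of $h_1-h_4$ is $h_2-h_3$.

Suppose that $h_1\not\approx h_4$. Inertia along this fold moves at most four solutions and moves a block. Hence $m=2$, $r=1$, and $(P_{h_1},P_{h_4},P_{h_2},P_{h_3})\in Z$. Also $(P_{h_1},P_{h_3},P_{h_1},P_{h_3})\in Z$, since $h_1\approx h_3$. Together with their images under $Q\leftrightarrow P'$, these are four isolated points above $(P,Q')=(P_{h_1},P_{h_3})$. But this projection has degree at most $2r=2$.

Thus $h_1\approx h_2$ for every edge, and the edge graph is connected. ∎

**Lemma 9.** If $r>0$, then all branch curves of $\pi$ are lines.

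*Proof.* Suppose that inertia along a curve $B$ moves a block. By Lemma 8, all solutions in the block are of kind 1. By symmetry we may assume $B=C-Q_0$. Let $m'$ be the number of solutions in the block with $Q$ tending to $Q_0$. It is $m$, or $m/2$ in the symmetric case, so $m'\ge2$ and $m'-1\ge r/2$. The block and its image under inertia are disjoint and use the same branches at $Q_0$. These branches therefore have total multiplicity at least $2m'\ge4$.

Let $(P,Q)$ and $(P',Q')$ be two of these $m'$ solutions, with $Q$ on a branch of multiplicity $e$. In
$$Q-Q_0=(P-P')+(Q'-Q_0),$$
the first summand has a generic limiting direction and the second a constant one. So they cannot cancel, and $P-P'$ vanishes to order at least $e$ in the local parameter of $Q$. Summing over $(P',Q')$ and over the branches, the fiber of $P':E\to C$ above $P$ has degree at least $4(m'-1)\ge2r$. This is a contradiction. ∎

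**Lemma 10.** If all short solutions lie in one block and all branch curves of $\pi$ are lines, then $m=n$.

*Proof.* Near $0$ the branch locus is a union of lines through $0$. The local fundamental group is therefore a quotient of the decomposition group of the exceptional divisor, which permutes the short solutions and so fixes their block. Hence $\pi$ is étale at the point $y_0$ to which $\varphi$ contracts the diagonal.

Take $V$ as in Lemma 1, put $L=\bar C$, and extend $\pi$ to a morphism from a smooth projective model of $Y$ that is unchanged near $y_0$. For general $Q$, let $T_Q$ be the closure of $\varphi(C\times Q)$, with numerical class $T$. Two such curves $T_Q,T_{Q'}$ meet at $y_0$ and, by Lemma 7, at $m-1$ further points. Thus
$$T^2\ge m,\qquad T\cdot\pi^*L=n,\qquad(\pi^*L)^2=n^2/m.$$
Equality must hold in the Hodge index theorem, so $T\equiv(m/n)\pi^*L$.

Suppose that $\pi$ ramifies along a divisor $D$ above a line. Then $T\cdot D>0$. The boundary points of $C-Q$ move with $Q$, so $T_Q$ meets $D$ above the affine plane, at a point other than $y_0$. Since only the diagonal is contracted, some divisor of $X$ dominates $D$. By the last assertion of Lemma 2, $\pi$ is unramified along $D$. Hence $\pi$ has no branch curve and has degree one. ∎

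We use the theorem of Liebeck and Saxl [16] that, in a primitive group of degree $k$ not containing $\mathrm{Alt}(k)$, every nontrivial element moves at least $2(\sqrt k-1)$ points.

**Theorem 1.** For every curve $C$, the group $G$ induces at least $\mathrm{Alt}(k)$ on $\Omega$, where $k=k(C)$. Moreover:

1. If $C$ has no singular branch and $k\ge2$, then case 1 or 2 of Lemma 3 applies, and $G$ induces $\mathrm{Sym}(k)$.
2. If $C$ has a singular branch, then for any covers there is an element $\tau$ as in Lemma 5, which is a transposition with $k\ge4$ or a $3$-cycle with $k\ge5$.

*Proof.* Lemmas 8–10 show that $G$ is primitive on $\Omega$.

Suppose that $C$ has no singular branch. If $\#H(C)=1$, or if $C$ is symmetric and $\#H(C)=2$, then Lemma 10 applies to the partition with $r=0$ and gives $k=1$. Otherwise Lemma 3 gives a transposition. This proves 1.

Now let $Q_0$ be a point of multiplicity $e$, with $t\ge1$ singular branches of total multiplicity $\mu$. A generic polar curve meets $C$ at $Q_0$ with multiplicity
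$$I=2\delta+\mu-t\ge e(e-1)+\mu-t\ge\mu^2-t,$$
where $\delta$ is the delta invariant. As $v\to0$, the equations for a solution degenerate to the intersection of $C$ with this polar. Summing over all singular points gives
$$n\ge\#H(C)+\textstyle\sum I.\tag{1}$$
Hence $k\ge1+I$, unless $Q_0$ is a center of symmetry, in which case $k\ge1+I/2$. At a center, branches of even multiplicity come in opposite pairs.

Inertia along $C-Q_0$ moves $\mu$ elements of $\Omega$ and acts trivially on $\tilde\Omega$ outside $e$ fibers. If $\mu\le3$, it is a transposition or a $3$-cycle, and $G$ contains $\mathrm{Alt}(k)$ by Jordan's theorem. If $\mu\ge4$, the bounds above give $k>(\mu+2)^2/4$, except possibly for $\mu=4$ at a center. In that case there are two double branches with a common tangent, so $\delta\ge8$ and $k\ge10$, and the inequality holds again. So $G$ contains $\mathrm{Alt}(k)$ by [16].

If $e=2$, then $k\ge4$ and inertia provides $\tau$. If $e\ge3$, then $k\ge2e-1\ge5$. We can then choose two conjugates of the inertia generator whose sets of $e$ fibers have exactly one member in common, moved by both. Their commutator provides $\tau$. ∎

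*Remark.* For symmetric $C$, inertia along $2C$ reverses a single mirror pair. So in case 1, and also when $k=1$, $G$ induces every permutation of the solutions that respects mirror pairs.

## IV. The Components of the Graph of an APN Function

We name three classes of curves.

- A curve is *simple* if it is a parabola, a central conic, or a *cubic*, meaning an affine image of $y=x^3$.
- A *trident* is an affine image of $y=\alpha x^2+\lambda x+c/x$ with $\alpha c\ne0$.
- A curve is *large* if it is symmetric and $n(C)\in\{4,6\}$.

Two curves have the same *shape* if one is a translate of the other or of its negative.

**Lemma 11.** Every component is simple, a trident, or large, and has no singular branch.

*Proof.* By Theorem 1 and Lemmas 4 and 5, a component $C$ has $k(C)\le3$ and no singular branch. So we may assume $n(C)\le3$. Make one asymptotic direction vertical. The number $n(C)$ counts the poles of $b$ on the curve $x(P)-x(Q)=a$.

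Suppose that $\deg x\ge2$. A place at infinity where $x$ is finite gives at least $2\deg x\ge4$ poles. So there is a place where $x$ and $y$ have poles of orders $w<u$.

If $w\ge2$, pairing this place with itself gives $w$ poles. Either one of them has order $u\ge3$, or $w\mid u$ and each has order at least $u-w\ge2$. If $w=1$, then $x$ has a second pole. Pairing the first place with itself, and with the second in both orders, gives three poles. The last two are multiple unless the second place is also vertical, and then pairing it with itself gives a fourth. In all cases $n(C)\ge4$.

Thus $C$ is the graph of a rational function, and $n(C)\le3$ leaves the simple curves, the tridents, and the quartics $y=x^4+\beta x^2$.

For a quartic, the three solutions have abscissas $u_i\pm a/2$, where
$$u_1+u_2+u_3=0,\qquad u_1^2+u_1u_2+u_2^2+(a^2+2\beta)/4=0.$$
Some $\sigma$ fixes all three, by Theorem 1. The fibers of $u_1+a/2$ are conics with quadratic part $2u_1^2+u_1u_2+u_2^2$, of discriminant $-7$. They are reduced, and generically irreducible. The other five abscissas have nonzero rational linear parts, so they are nonconstant on every component of these fibers. By symmetry, Lemma 6 makes all six points good, a contradiction. ∎

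By Theorem 1 and (1), a large component has $\#H\in\{4,6\}$. Its points have multiplicity at most two, and a double point forces $n=6$. All other components are smooth.

For a simple component $C_i$, direct computation gives the possible branch curves of type $ii$. They are the translates of $\pm C_i$ through $0$, the lines through $0$ in asymptotic directions, and, if $C_i$ is symmetric, the translate of $2C_i$ centered at $0$.

**Lemma 12.** If $C_1$ and $C_2$ have different shapes, then type $12$ has a plain fold, $G$ induces the symmetric group on $\Omega_{12}$, and $2\le n_{12}\le3$.

*Proof.* Lemma 3 gives the plain fold. By Lemma 5, it remains to prove double transitivity. For distinct solutions, $P-P'=Q-Q'$ is generic, as in Lemma 7. So it suffices that $G$ be transitive on pairs consisting of a solution of type $11$ and one of type $22$. Equivalently, the two permutation representations should share no nontrivial constituent. We show that such a constituent $\rho$ determines the shape.

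Attach to $\rho$ the multiset of support functions of its branch curves other than lines, each counted with the codimension of the inertia invariants. A parabola has no nontrivial constituent. A trident has one, whose multiset consists of the six differences $h-h'$.

A symmetric curve with $H=\{\pm h_1,\dots,\pm h_t\}$, $t\le3$, has irreducible constituents of dimensions $k-1$ and $k$. The first has the multiset $\{\pm h_i\pm h_j:i<j\}$, of size $0$, $4$ or $12$. The second has in addition the $\pm2h_i$, for a size of $2$, $8$ or $18$. So the size identifies the case.

Order the $\mathbb Q$-span of the multiset totally, and number so that $h_1>\dots>h_t>0$. For the second constituent, the largest element is $2h_1$. For the first, the largest element is $h_1+h_2$, and the positive elements sum to $2h_1$ if $t=2$ and to $4h_1+2h_2$ if $t=3$. In each case $h_1$ is determined.

For a trident, the slope function has degree three and monodromy $\mathrm{Sym}(3)$. So the six differences define a single fold with $\#H=6$, whose only asymptotic direction is vertical. At $s=\infty$ the support functions of the trident are
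$$-\frac{(s-\lambda)^2}{4\alpha}+o(1),\qquad\pm2\sqrt{-c(s-\lambda)}+o(1).$$
Their differences determine $\pm\alpha$, $\lambda$ and $c$, and hence the shape. ∎

Call a type *free over* a finite $G$-set $\Xi$ if the kernel of the action on $\Xi$ is transitive on $\tilde\Omega_{ij}$. We can then give any $\sigma$ a solution of type $ij$ with prescribed labels, without changing its action on $\Xi$.

**Lemma 13.**

1. A quotient of $\tilde\Omega_{ij}$ branched along at most one line is trivial. Hence type $ij$ is free over $\Xi$ if they share no branch curve apart from at most one line.
2. Suppose that $C_i,C_j$ have different shapes, or are translates with $k_{ij}\ge2$. Let $N$ be a normal subgroup of $G$ containing the inertia of a plain fold. Then the branch curves of $\tilde\Omega_{ij}/N$ are folds, apart from at most one line in the case of translates. Hence type $ij$ is free over $\Xi$ if none of its folds is a branch curve of $\Xi$.

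*Proof.* A cover branched only along $\ell=c$ is given by a root of $\ell-c$. But $\ell(P)-\ell(Q)-c$ has a simple zero on $\tilde C_i\times\tilde C_j$. This proves 1.

In 2, $N$ is transitive on $\Omega_{ij}$. So an element acting trivially on one fiber of $\tilde\Omega_{ij}$ acts trivially on $\tilde\Omega_{ij}/N$. A curve that is not a fold has such a fiber, since the multiplicities of points of the components are less than $k_{ij}$. A line $\ell=c$ has one whenever $\ell(P)-\ell(Q)=c$ has a component that is not contracted. This fails only if $C_i=C_j+e$, the line contains $e$, and $\ell$ has degree one on $C_i$. Only conics have two independent linear forms of degree one. ∎

## V. The APN Functions with Components of Different Shapes

In this section and the next, $S$ has at least two components.

**Lemma 14.** No component is a trident.

*Proof.* Let $C_1$ be a trident. Another component $C_2$ cannot be large, since then $n_{12}\ge4$ by Lemma 1. The fold $B$ of type $11$ has six support functions, with mean zero.

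If $C_2$ has a different shape, $B$ is not a branch curve of type $22$, because $\#H(C_2)\le3$ and $B$ determines the shape of a trident. If $C_2$ has the same shape, $B$ is not a branch curve of type $12$, whose folds have nonzero mean. So type $11$ is free over one of these two types, and some $\sigma$ has a good solution of each. Lemma 5, applied to the inertia of $B$, adds a second solution of type $11$. ∎

We shall use the following observation. If $C_2$ is simple and $C_1$ has a different shape, then a fold $h_1-h_2$ of type $12$ can be a branch curve of type $22$ only if $C_1$ is a translate of $2C_2$ or $3C_2$. For a parabola $C_2$, only $2C_2$ can occur. After exchanging the indices if necessary, we may therefore assume:
$$\text{no fold of type }12\text{ or }21\text{ is a branch curve of type }22.\tag{2}$$

**Lemma 15.** Two components with different centers cannot be large curves of the same shape, or homothetic central conics of different shapes.

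*Proof.* The folds of types $22$, $12$ and $21$ have three different means. Let $N_{12}$ and $N_{21}$ be the normal closures of the inertia of extreme plain folds. Define $N_{22}$ in the same way for large curves. For conics, put $N_{22}=1$ and assume (2).

Extreme folds are not translates of the components, so each of these groups acts trivially on the other two types. By Lemma 13, $G$ is transitive on the product of the three quotients $\tilde\Omega_{ij}/N_{ij}$. Some $\sigma$ therefore fixes a point of each quotient. Correcting it by the three groups gives three good solutions. ∎

**Lemma 16.** Two components of different shapes are concentric homothetic conics.

*Proof.* By Lemmas 1 and 12, they are not both large. So let $C_2$ be simple, and assume (2). Then type $12$ is free over type $22$. If $n_{12}=3$, Lemma 5 gives two good solutions of type $12$ together with one of type $22$. Hence $n_{12}=2$.

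Suppose that $C_1$ is large. If $C_2$ is symmetric, then $n_{12}^2\ge8$. If $C_2$ is a parabola, the divisor $\bar C_2+\overline{-C_2}$ has self-intersection $6$ and meets $\bar C_1$ in $2n_{12}$ points, so $4n_{12}^2\ge24$. Both are impossible.

So both curves are simple. Substitution shows that $n_{12}=2$ leaves three cases.

**Case 1.** The curves are translates of $y=x^3+\lambda_ix$ with $\lambda_1\ne\lambda_2$. They are not homothetic. So types $11$ and $22$ share only the branch line $a=0$, and type $12$ is free over both together. This gives three good solutions.

**Case 2.** The curves are parabolas with parallel axes. The same argument applies unless, after renumbering, $C_1$ is a translate of $2C_2$ and the fold of type $12$ contains $0$. In suitable coordinates, $C_1$ is then $y=x^2/2$ and $C_2$ is $y=x^2$. Put $a=2t-u$ and $b=2t^2-u^2$. One solution of each of the types $11$, $22$, $12$ has its abscissas in the list
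$$\frac{8t^2-4tu-u^2}{2a},\quad\frac{u(4t-3u)}{2a},\quad\frac{t(3t-2u)}{a},\quad2t,\quad u,\quad-\frac{(t-u)^2}{a}.$$
Each function has irreducible generic fiber, and all its finite values are private with respect to the later functions. Lemma 6, applied from right to left, makes all six points good.

**Case 3.** The curves are homothetic central conics. They are concentric by Lemma 15. ∎

**Theorem 2.** If two shapes occur, then $-1$ is a nonsquare and $f$ is EA-equivalent to $(u+\eta(x))/x$ with $\eta(u^2-1)=-1$.

*Proof.* By Lemma 16, after a translation the components are $\lambda_iC$ for one central conic $C$ over $\bar K$. Order the additive group of $\bar K$, and choose signs and indices so that $\lambda_1>\lambda_2>\dots>0$. The folds of type $1j$ are $(\lambda_1\pm\lambda_j)C$, and no other branch curve is a conic centered at $0$. The numbers $2\lambda_1$, $\lambda_1\pm\lambda_2$, $\lambda_1\pm\lambda_3$ are distinct and positive. So type $12$ is free over type $11$, and type $13$ would be free over both. Hence there are exactly two components.

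If $x$ had degree two on them, the two discriminants would be coprime squarefree polynomials in $x$. They would both be nonsquares for infinitely many $x$, where $f$ would have no value. So, up to EA-equivalence, $f(x)=c_i/x$ on sets $X_1,X_2$ partitioning $K^*$. Let $\bar X_i\subset\mathcal K$ be the set of classes containing infinitely many elements of $X_i$, and enlarge the covers to contain $x^{1/\nu}$.

We claim that the product sets $\bar X_1\bar X_1/c_1$ and $\bar X_2\bar X_2/c_2$ are disjoint. Suppose that $\gamma$ lies in both. A solution of type $11$ satisfies $x(P)x(Q)=-c_1a/b$, so some $\sigma$ has a good one with $[-a/b]=\gamma$. The two solutions of type $12$ satisfy
$$x(P_1)\,x(-P_2)=-c_1a/b,\qquad x(Q_1)\,x(-Q_2)=-c_2a/b.$$
By freeness, we can make $(P_1,Q_1)$ good with $[x(-P_2)]\in\bar X_1$ and $[x(-Q_2)]\in\bar X_2$. The conics are disjoint and of different shapes, so all values of $x(-P_2)$ and $x(-Q_2)$ other than $0,\infty$ are private. Lemma 6 makes the solution $(-Q_2,-P_2)$ of type $21$ good as well. This proves the claim.

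Since $\bar X_1\cup\bar X_2=\mathcal K$, the claim forces the $\bar X_i$ to be disjoint with $\#(\bar X_i\bar X_i)=\#\bar X_i$. They are therefore complementary cosets. So $X_1,X_2$ are the squares and the nonsquares, and $c_1c_2$ is a nonsquare. If $-1$ were a square, good solutions of type $11$ would come in mirror pairs, and type $12$ would supply a third. ∎

## VI. The APN Functions with Components of One Shape

By Lemmas 14 and 15, the components are now translates of $\pm C$ for a simple curve $C$. If $C_i=C_j+e$, then $S_i\cap(S_j+e)$ is finite, because $e$ has at most two representations. We write $\Gamma$ for the parabola with points $\Gamma(u)=(u,u^2)$.

**Lemma 17.** The components are not all translates of one parabola.

*Proof.* Otherwise $S_i=e_i+\Gamma(\Sigma_i)$, where the $\Sigma_i$ partition $K$. For $w=e_i-e_j$, the unique solution of type $ij$ has parameters $P_w,Q_w\in K(a,b)$. Put $\Lambda(w,r)=w-\Gamma(r)+\Gamma$. Then
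$$Q_w-r=\frac{F_{\Lambda(w,r)}}{2(a-x(w))},\qquad P_w-r=\frac{F_{-\Lambda(-w,r)}}{2(a-x(w))},$$
where $F_\Lambda$ is the equation of $\Lambda$ that is monic in $b$.

Two points lie on at most one translate of $\Gamma$. So for three distinct vectors $w$, each of the six functions has at most two finite values that are not private. If it has two, they are shared with different functions, and commutators of the two inertia groups affect only this function. Thus case 2 of Lemma 6 applies, with one finite set $R\subset K$ containing all the shared values.

The *pattern* of $u$ is $([u-r])_{r\in R}\in\mathcal K^R$, with $\mathcal K$ now written additively. A pattern has *color* $i$ if it occurs for infinitely many $u\in\Sigma_i$. Every pattern has at least one color. The polynomials $a-x(w)$ and $F_\Lambda$ are irreducible. We may therefore choose $\sigma$ with all $[2(a-x(w))]=0$ and with arbitrarily assigned classes $[F_\Lambda]$. It suffices to find an assignment that gives the right colors for three distinct vectors $w$.

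Let the zero pattern have color $1$, and put $w_j=e_1-e_j$. Take a pattern $\omega$ of color $j\ne1$. Assign $\omega_r$ to $\pm\Lambda(w_j,r)$, and $0$ to all other parabolas. Then $P_0$ and $Q_0$ have equal patterns, and hence a common color. The functions $Q_{w_j}$ and $P_{-w_j}$ have pattern $\omega$. So the common pattern $\omega'$ of $P_{w_j}$ and $Q_{-w_j}$ cannot have color $1$.

In particular $\omega'\ne0$. Hence there is a parabola
$$\Lambda_j=\Lambda(w_j,\rho_j)=\Lambda(-w_j,\rho_j'),\qquad\rho_j\ne\rho_j',$$
with $\omega_{\rho_j}\ne0$, and $\omega'$ has the single nonzero entry $\omega_{\rho_j}$, in position $\rho'_j$.

Repeat this argument starting from $\omega'$. We obtain a class $g\neq0$ and colors $j,l\ne1$ with $\rho_l=\rho'_j$, such that the patterns with the single entry $g$ at $\rho_j$ and at $\rho_l$ have colors $j$ and $l$. In particular $j\ne l$. Write $w_j=(\alpha,\mu\alpha)$ and $w_l=(\beta,\mu'\beta)$, where $\alpha\beta\ne0$. Then
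$$\Lambda_j:\ b=a^2+\mu a-\alpha^2,\qquad\Lambda_l:\ b=a^2+\mu'a-\beta^2,$$
and neither contains $0$.

If $w_l=-w_j$, assign $g$ to $\Lambda_j=\Lambda_l$ alone. This gives the right colors for types $11$, $1j$ and $1l$.

Otherwise there is a sign $\epsilon$ with $\epsilon(\beta^2-\alpha^2)\notin\{\alpha(\mu'-\mu),\beta(\mu'-\mu)\}$. Equivalently, $\epsilon w_l\notin\Lambda_j$ and $w_j\notin\epsilon\Lambda_l$. Assign $g$ to $\Lambda_j$ and $\epsilon\Lambda_l$ alone. This gives the right colors for types $11$, $1j$, and either $1l$ or $l1$. ∎

So either $C$ is symmetric, centered at $0$, or $C$ is a parabola and both signs occur. We choose a spanning tree on the components, using a total order on the group $K^2$. For each edge $ij$ we write
$$S_i=e_i+\Sigma_i,\qquad S_j=e_j-\Sigma_j,\qquad w=e_i-e_j,$$
with $\Sigma_i,\Sigma_j\subset C(K)$. If $C$ is symmetric, join the component with the largest center to all others. For parabolas, join the two signs along a staircase on which $w$ strictly increases. Use one Galois cover of $C$, with group $A$, for all the sets $\Sigma$.

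For an edge, types $ij$ and $ji$ are given by the quadratic equation $P+P'=\pm v-w$ on $C\times C$. Each has monodromy $A\wr\mathrm{Sym}(2)$ and the single fold $\pm(2C+w)$. This fold is not a branch curve of any other of these types, nor of any type $ll$. Let $N$ be the normal closure of its inertia. The quotient of the monodromy by $N$ is $A^{\rm ab}$.

Call the type *active* for $\sigma$ if some element of $N\sigma$ has a good solution of that type. The groups $N$ act independently, so Lemma 4 gives
$$\#\{\text{good short solutions}\}+\#\{\text{active types}\}\le2.\tag{3}$$

Let $M$ be the kernel of $G$ on all the $\tilde\Omega_{ll}$. Let $D\subset\mathrm{Gal}(\mathbb U/K(a,b))$ be a decomposition group of the exceptional divisor above $v=0$, and put $\Phi_0=M(D\cap\Phi)$.

**Lemma 18.** There are exactly two components, and equality holds in (3) throughout $\Phi_0$. Moreover, $\Sigma_1=\{\eta(g)=1\}$ and $\Sigma_2=\{\eta(g)=\epsilon\}$ for some $g\in K(C)$ and some sign $\epsilon$.

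*Proof.* We average (3) over $\Phi_0$. A short solution $\omega_h$ is good exactly when $P_h$ is. So the first term has mean $\sum\alpha_l=1$.

We claim that $M(D\cap G)$ maps onto each $A^{\rm ab}$. The branch curves of this abelian cover are translates of $\pm C$ and, if $C$ is symmetric, lines in asymptotic directions. In the symmetric case they all contain the nonzero center $\pm w$ of the fold.

Those that avoid $0$ have their inertia in $M$. Those through $0$ have distinct tangents there. Indeed, two translates of $C$ tangent at $0$ are equal, or $C$ is symmetric and they meet nowhere else, while asymptotic directions are never tangent directions. A Kummer character that is trivial on $D\cap G$ comes from a polynomial whose lowest form is a perfect power of the corresponding order. Distinct tangents then force a character trivial on $M(D\cap G)$ to be trivial. This proves the claim.

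A type is active when the image of $\sigma$ lies in $U_i+U_j$, where $U_i,U_j\subset A^{\rm ab}$ are the images of the sets of good labels, measured from a fixed label. This has probability at least $\max(\alpha_i,\alpha_j)$. Root the tree at a component of least density and charge each edge to its child. We get
$$2\ge1+2\bigl(1-\min_l\alpha_l\bigr).$$
So there are two components, each of density $1/2$, and equality holds everywhere. In particular $U_1$, $U_2$ and $U_1+U_2$ all fill half of $A^{\rm ab}$. They are therefore cosets of one subgroup of index two, which defines $g$. ∎

**Theorem 3.** If there are several components, all of one shape, then $-1$ is a nonsquare and $S$ is an affine image of $\{(t,\pm t^2):\eta(t)=1\}$.

*Proof.* Apply Lemma 18 again, now with the cover defined by $\sqrt g$. Let $\Theta(v)$ be the squarefree polynomial congruent to $g(P)g(P')$ modulo squares. Types $12$ and $21$ are active when $\eta(\Theta(v))=\epsilon$ and $\eta(\Theta(-v))=\epsilon$, respectively.

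**Case 1.** $C$ is symmetric. Then $\Sigma_1$ and $-\Sigma_2$ partition $C(K)$. So there are two good short solutions if $\sigma$ fixes the points of slope $s$, and none otherwise. By equality in (3), type $12$ is active exactly in the second case.

It follows that $M$ fixes $\sqrt\Theta$, so all components of $\Theta=0$ contain $0$. It also follows that their tangents at $0$ are the two branch values of the slope function on $C$. For a conic, the components are then the two asymptotes. For $y=x^3$, they are the line $a=0$ and $C$ itself. In both cases they meet only at $0$. But they both contain $w\ne0$, a contradiction.

**Case 2.** $C$ is a parabola. If $\epsilon=1$, each active type gives two good solutions, by exchanging $P$ and $P'$. The average count would then be $3$, so $\epsilon=-1$. There is now exactly one good short solution, and equality in (3) gives
$$\eta\bigl(\Theta(v)\Theta(-v)\bigr)=-1\quad\text{on }\Phi_0.\tag{4}$$
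Choose coordinates with $e_1=e_2=0$ and $C=\{(u,u^2+c)\}$, and take $g$ to be a squarefree polynomial in $u$. Up to a square,
$$\Theta=\prod_{g(r)=0}\Bigl(\frac{a^2-b}{2}-ra+r^2+c\Bigr).$$
By (4), $M$ fixes $\sqrt{\Theta(v)\Theta(-v)}$. So each factor of $\Theta$ defines a branch curve of type $11$ or $22$. This means that $r^2+c=0$ and $g(-r)=0$ for every root $r$.

If $c\ne0$, then $g$ has two roots and the lowest form of $\Theta(v)\Theta(-v)$ is a square, contrary to (4). So $c=0$ and $g$ is a multiple of $u$. The lowest form is now $-b^2/4$, so $-1$ is a nonsquare. The description of $S$ follows. ∎

## VII. The Classification of APN Functions and Permutations

**Theorem 4.** For every $d$ there is a constant $c(d)$ with the following property. Let $\mathbb F_q$ have characteristic $p>c(d)$, and let $f$ be an APN function on $\mathbb F_q$ of complexity at most $d$. Then, outside at most $c(d)$ points, $f$ agrees with a function EA-equivalent to one in Table I. In rows (b), (c) and (d) there are no exceptional points. In rows (a), (e) and (f), the function $f$ is not a permutation.

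*Proof.* If the statement fails, take counterexamples for $c=1,2,\dots$ and form their ultraproduct. There are only finitely many formulas of length at most $d$, and the functions in Table I are uniformly definable. By Łoś's theorem, it suffices to prove the statement over $K$ with finitely many exceptional points. The two congruences become the conditions that $-3$ and $-1$ are nonsquares.

If $S$ has one component $C$, then all labels are good. By Lemma 11 and the remark after Theorem 1, some $\sigma$ fixes all solutions. Hence $n(C)\le2$ and $C$ is simple. If $S$ has several components, Theorem 2 or Theorem 3 applies.

It remains to list the linear forms that are injective outside a finite set on each model. Up to scalars, they are as follows.

- On $y=x^2$, only $x$.
- On $y=x^3$, the form $x$, and also $y$ if $-3$ is a nonsquare. For $\lambda\ne0$, the conic $x^2+xx'+x'^2+\lambda=0$ has infinitely many points, so $y+\lambda x$ fails.
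- On a central conic, only the forms of degree one. So the conic is $xy=1$, and the forms are $x$ and $y$.
- On the graph in Theorem 2, only $x$. The form $y$ is two-to-one. The form $y+\lambda x$ is invariant under $x\mapsto c_i/(\lambda x)$, which preserves $X_i$ for one value of $i$.
- On $\{(t,\pm t^2):\eta(t)=1\}$, only the second coordinate. Indeed, for $\lambda\ne0$, both $t$ and $-\lambda-t$ are squares infinitely often. The resulting function $\pm t^2\mapsto t$ is the one in row (e).

A function needs one such form and a permutation needs two. This gives the six rows and the last assertion, apart from the condition in row (d).

Finally, let $C$ be $y=x^3$ or $xy=1$, and suppose that $R\in S\setminus C$. The equation $P'-Q'=v$ on $C$ has discriminant $\Delta=3a(4b-a^3)$ or $\Delta=ab(ab-4)$, respectively. The vector $R-P$ already has one representation, so $\Delta(R-P)$ must be a nonsquare for almost all $P\in C(K)$. In particular, it has no simple zero on $C$.

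For the cubic there is a simple zero at $x(P)=x(R)$. So $S\subset C$, and there are no exceptional points. For the hyperbola there is a simple zero unless $R=0$, in which case $\Delta=-3$. Since $f$ has a value at $0$, the point $R=0$ does occur. Hence $-3$ is a nonsquare and $f$ is the inverse function. ∎

**Corollary 1.** Let $p>c(d)$. If $q\equiv1\pmod3$, then no permutation of $\mathbb F_q$ of complexity at most $d$ is APN. If $q\equiv2\pmod3$, then every APN permutation of complexity at most $d$ is obtained from $x^3$, $x^{(2q-1)/3}$ or $x^{q-2}$ by composing with affine permutations on both sides.

*Proof.* Combine Theorem 4 with the list of injective linear forms in its proof. ∎

*Remark.* The proof gives no explicit value of $c(d)$, unlike the bounds in [6], [7] for their particular families. Exceptional points cannot be excluded in general: changing the value of $x^2$ at $0$ to a nonsquare gives an APN function. We do not determine which values at the exceptional points are admissible in rows (a), (e) and (f).

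## VIII. Conclusion

We classified the APN functions of bounded complexity in large characteristic, up to boundedly many values. They are the square, the cube, the cube root, the inverse, the Helleseth–Rong–Sandberg function and the Ness–Helleseth binomials. For permutations the classification is exact. It shows that the search begun in [2] cannot produce a new family of bounded complexity over large prime fields, and that APN permutations of $\mathbb F_p$ with $p\equiv1\pmod3$ must have complexity tending to infinity with $p$.

Theorem 1 and Lemma 5 do not use the APN condition, so they also constrain functions of any fixed differential uniformity. The corresponding classification in a fixed small characteristic, or for functions on $\mathbb F_p^m$ with $m\ge2$, is not addressed here.
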